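\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ra}{\rightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{intro}{Theorem}

\title{Mordell-Weil ranks below the Chabauty boundary in the tower of Fermat curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be an odd prime and $J_n$ the Jacobian of the Fermat curve of degree $p^n$. We show that over any number field $K$ the ratio of the Mordell-Weil rank of $J_n$ to its dimension is asymptotically at most $(\frac12+\frac{2}{p+1})[K:\Q]$. Ellenberg proved the bound $[K:\Q]$, assuming that an Iwasawa $\mu$-invariant vanishes. Our bound is unconditional, and for $p\geq5$ it shows that $J_n/\Q$ satisfies Chabauty's condition once $n$ is large. We also show that a first descent cannot give a constant below $(\frac12-\frac2{p+1})[K:\Q]$.
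\end{abstract}

\section{Introduction}

Let $K$ be a number field, let $p$ be an odd prime, and let $J_n$ be the Jacobian of the Fermat curve
\[
x^{p^n}+y^{p^n}+z^{p^n}=0 .
\]
For an abelian variety $A/K$, write $s(A/K)$ for the $\Z_p$-corank of its $p^\infty$-Selmer group, so that $\rank A(K)\leq s(A/K)$. Put
\[
\theta=\frac12+\frac{2}{p+1}.
\]
Our main result is the following.

\begin{intro}[Theorem \ref{th:main}]
There is a constant $C$, depending only on $K$ and $p$, such that for all $n$
\[
\rank J_n(K)\ \leq\ s(J_n/K)\ \leq\ \theta\,[K:\Q]\dim J_n+Cnp^n .
\]
\end{intro}

Since $\dim J_n\sim p^{2n}/2$, and $\theta\leq5/6$ for $p\geq5$, it follows that $\rank J_n(\Q)<\dim J_n$ for such $p$ and all large $n$.

The proof treats one isogeny factor at a time. The factors $A_\chi$ that first appear in $J_n$ have dimension $\varphi(p^n)/2$ and complex multiplication by $\Z[\zeta]$, where $\zeta$ has order $p^n$. Descent by the endomorphism $\varpi=1-\zeta$ over $F_n=K(\mu_{p^n})$ gives
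\[
\frac{\rank A_\chi(K)}{[K:\Q]\dim A_\chi}\leq\frac{\dim_{\F_p}\Sel_\varpi(A_\chi/F_n)}{\frac12[F_n:\Q]} .
\]
Our second result says that this descent can improve on $\theta$ by at most $4/(p+1)$.

\begin{intro}[Theorem \ref{th:lower}]
There is a constant $C$, depending only on $K$ and $p$, such that for each of these factors
\[
\dim_{\F_p}\Sel_\varpi(A_\chi/F_n)\geq\tfrac12(1-\theta)[F_n:\Q]-Cn .
\]
\end{intro}

\subsection{Motivation and history}

The method of Chabauty and Coleman \cite{cole} applies to a curve whose Jacobian has rank smaller than its dimension. Ellenberg \cite[Question A]{elle} asked whether this condition can always be reached by passing to an \'etale cover, and proved that the rank is $O(\dim)$ in a pro-$p$ tower. For the Fermat tower he obtained $\rank J_n(K)\leq[K:\Q]\dim J_n+O(p^n)$, provided that $K(\mu_{p^\infty})/K(\mu_p)$ has $\mu$-invariant zero. Over $\Q$ this just misses Chabauty's condition. He suggested that one might do better by working over the non-abelian Iwasawa algebra $\Lambda$ of the tower, and identified the obstacle as the lack of a suitable local condition at $p$.

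We carry out this suggestion. The local condition we use is a bound for ramification at finite level. If $\gamma$ generates the cyclotomic Galois group and $N$ is the degree of the layer, we show that Kummer classes modulo $\varpi$ are killed by roughly the $\theta N$-th power of $\gamma-1$. On the other hand, the cohomology of $\Lambda$ supplies global classes which survive almost to the $N$-th power. These classes may be very divisible at $p$ when the $\mu$-invariant is positive. We therefore divide them locally before reducing them, and a Noetherian argument makes the outcome uniform in $\chi$. This removes the hypothesis on $\mu$.

The closest earlier work concerns Fermat curves of prime degree. There Faddeev \cite{fadd} and McCallum \cite{mcc88,mcc94} described the image of the local Kummer map in terms of the unit filtration. They bounded the rank of each factor by about $p/4$ plus a contribution from the class group. The idea of comparing the unit filtration with global classes is theirs. We combine it with Ihara's description \cite{ihar} of the whole tower, and with the bound of Rohrlich \cite{rohr} and Coleman--McCallum \cite{cm} for the conductors of Jacobi sums. Iwasawa theory has also been used to verify the dimension hypothesis of Kim's unipotent Chabauty method, by Coates--Kim \cite{ck}, Ellenberg--Hast \cite{eh} and, for all curves of genus at least two over $\Q$, Zehavi \cite{zeha}. Those results concern unipotent fundamental groups rather than ranks of finite covers.

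The present results fall short of what one would like in two respects. They apply only to the Fermat tower, so they do not answer Question A for a general curve. And they do not show that the rank is $o(\dim J_n)$, as we expect it to be. For $p=3$ we have $\theta=1$, and the only gain over \cite{elle} is that the bound is unconditional.

\section{Iwasawa cohomology of the Fermat tower}

Fix $n_0\geq1$ such that $F=K(\mu_{p^{n_0}})$ does not contain $\mu_{p^{n_0+1}}$, and such that every prime of $F$ above $p$ is totally ramified in $F_\infty=K(\mu_{p^\infty})$. Let $\gamma$ be a generator of $G=\Gal(F_\infty/F)\cong\Z_p$. For $n\geq n_0$ put
\[
y=\gamma-1,\qquad r=\tfrac12[F:\Q],\qquad N=[F_n:F]=p^{n-n_0}.
\]
Let $T$ be the set of places above $p$ and $\infty$, and $G_T(F)$ the Galois group of the maximal extension of $F$ unramified outside $T$. Implied constants depend only on $K$ and $p$.

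Let $\pi$ be the geometric pro-$p$ fundamental group of $\P^1-\{0,1,\infty\}$ at the usual tangential base point, and let $\Theta=\pi^{ab}\cong\Z_p(1)^2$. The Fermat curve of degree $p^n$ is the cover with group $\Theta/p^n\Theta$. Call a character $\chi$ of $\Theta$, of exact order $p^n$, {\em admissible} if it is nontrivial on each of the inertia groups at $0,1,\infty$. For such a $\chi$, let $A_\chi$ be the largest quotient of $J_n$ on which $\Z[\Theta/p^n\Theta]$ acts through $\chi:\Z[\Theta/p^n\Theta]\ra\Z[\zeta]$. It is defined over $\Q$, has good reduction away from $p$, and has dimension $\varphi(p^n)/2$. Up to isogeny, $J_n$ is the product of the $A_\chi$ over the Galois conjugacy classes of admissible characters of order at most $p^n$. Put $\OO=\Z_p[\zeta]$ and $\varpi=1-\zeta$. The Tate module $T_\chi=T_pA_\chi$ is free of rank one over $\OO$.

We recall the following from \cite{ihar}. The group $M=[\pi,\pi]^{ab}$ is a free $\Z_p[[\Theta]]$-module of rank one, generated by the commutator $m_0$ of two generators of $\pi$. It carries a semilinear Galois action, unramified outside $p$, and it surjects equivariantly onto each $T_pJ_n$. Define Ihara's power series $f_g\in\Z_p[[\Theta]]^\times$ by $g(m_0)=f_gm_0$. Then $f_{gg'}=f_g\cdot g(f_{g'})$, and the augmentation of $f_g$ is the square of the cyclotomic character. The group $G_T(F_n)$ acts on $T_\chi$ by $g\mapsto\chi(f_g)$. In particular, it acts trivially on $T_\chi/\varpi\cong A_\chi[\varpi]$.

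Let $\Lambda=\Z_p[[\Theta\rtimes G]]$. This is a Noetherian domain, because $\Theta\rtimes G$ is a uniform pro-$p$ group. Ranks of $\Lambda$-modules are taken over its skew field of fractions. Writing $\bar g$ for the image of $g$ in $G$, we obtain a homomorphism
\[
G_T(F)\ra\Lambda^\times,\qquad g\mapsto f_g\,\bar g .
\]
We let $G_T(F)$ act on $\Lambda$ by left multiplication, so that its cohomology groups are right $\Lambda$-modules.

A character $\chi$ of order $p^n$, with $n\geq n_0$, extends to a surjection from $\Lambda$ onto the twisted group ring
\[
R_\chi=\OO\rtimes\Gal(F_n/F)=\bigoplus_{\sigma\in\Gal(F_n/F)}\sigma\OO .
\]
We regard $R_\chi$ as a right $\OO$-module. The group $G_T(F)$ permutes the summands transitively, and $G_T(F_n)$ acts on the summand $\OO$ by $\chi(f_g)$. For admissible $\chi$, Shapiro's lemma therefore gives
\begin{equation}
H^i(G_T(F),R_\chi)=H^i(G_T(F_n),T_\chi),\qquad H^i(F_v,R_\chi)=H^i(F_{n,v},T_\chi)\quad(v\mid p).
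\label{eq:shapiro}
\end{equation}
We also note that $R_\chi/\varpi=\F_p[y]/(y^N)$.

\begin{prop}
The module $H^2(G_T(F),\Lambda)$ is finitely generated and torsion. The image of $H^1(G_T(F),\Lambda)$ in $\bigoplus_{v\mid p}H^1(F_v,\Lambda)$ has rank $r$.
\label{pr:ranks}
\end{prop}

\begin{proof}
Put $\Omega=\Z_p[[G]]$, a quotient of $\Lambda$. We first need a lemma in the spirit of Balister and Howson \cite{bh}.

\begin{lem}
The rank of a matrix over $\Lambda$ is at least the rank of its image over $\Omega$.
\label{le:semicont}
\end{lem}

\begin{proof}
Let $t_1,t_2$ be a basis of $\Theta$, and put $u_i=t_i-1$. Since $G$ acts on $\Theta$ by scalars, $\Lambda u_i=u_i\Lambda$. Suppose that some columns of the matrix satisfy a nontrivial relation, with coefficients on the right. Divide the coefficients by the largest power of $u_1$ dividing them all, and reduce. We get a nontrivial relation over the domain $\Lambda/u_1$. Doing the same with $u_2$ gives one over $\Omega$.
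\end{proof}

By \cite[Proposition 1.6.5]{fk}, the groups $H^i(G_T(F),\Lambda)$ and their compactly supported versions $H^i_c$ are computed by bounded complexes of finitely generated projective modules, compatibly with change of coefficient ring. These modules are free, since $\Lambda$ is local. By Lemma \ref{le:semicont}, each cohomology group has rank at most that of its counterpart over $\Omega$, and the Euler characteristics agree.

Over $\Omega$ we have the Iwasawa cohomology of $\Z_p(2)$ in the cyclotomic extension $F_\infty/F$. Here $H^0$, $H^2$ and $H^1_c$ have rank $0$, while $H^1$ has rank $r$. This follows from Poitou--Tate duality and the weak Leopoldt theorem $H^2(G_T(F_\infty),\Q_p/\Z_p)=0$; see \cite[\S10.3, \S11.3]{nsw}. No hypothesis on $\mu$ is involved. So the same ranks occur over $\Lambda$. The kernel of localization is a quotient of $H^1_c$, and the proposition follows.
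\end{proof}

\section{Specialization at characters of large order}

If $\LL$ is a right submodule of $\Lambda^m$, write $\LL_\chi$ for the saturation of its image in $R_\chi^m$. That is, $\LL_\chi$ consists of the vectors having a $p$-power multiple in that image. It is a right $R_\chi$-module.

\begin{prop}
Let $\LL\subset\Lambda^m$ have rank $d$. There are an integer $c$ and a nonzero $h\in\Z_p[[\Theta]]$ with the following property. Let $\chi$ have order $p^n$, with $n\geq n_0$, $N>c$ and $\chi(h)\neq0$. Then there are distinct indices $i_1,\ldots,i_d$ and vectors $z_1,\ldots,z_d$ in the image of $\LL_\chi$ in $(\F_p[y]/(y^N))^m$ such that
\begin{itemize}
\item the $i_b$-th coordinate of $z_a$ is zero for $b<a$;
\item the $i_a$-th coordinate of $z_a$ is not divisible by $y^{c+1}$.
\end{itemize}
\label{pr:spec}
\end{prop}

\begin{proof}
For each set $I$ of fewer than $d$ indices, choose a nonzero $z_I\in\LL$ whose coordinates in $I$ vanish. Expand its coordinates as
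\[
(z_I)_i=\sum_{j\geq0}y^jf_{I,i,j},\qquad f_{I,i,j}\in\Z_p[[\Theta]].
\]
The ring $\Z_p[[\Theta]]$ is Noetherian, and there are finitely many $I$. So there is a $c$ such that, for every $I$, the ideal generated by all the $f_{I,i,j}$ is generated by those with $j\leq c$. Choose one nonzero $f_{I,i,j}$ for each $I$, and let $h$ be their product.

Suppose $\chi(h)\neq0$. For a given $I$, the least $\varpi$-adic valuation $k$ among the $\chi(f_{I,i,j})$ is finite, and it is attained with $j\leq c$. The vector with coordinates $\sum_jy^j\chi(f_{I,i,j})\varpi^{-k}$ lies in $\LL_\chi$. Its reduction $\bar z_I$ modulo $\varpi$ vanishes on $I$, and has a coordinate not divisible by $y^{c+1}$. Now define inductively $z_a=\bar z_{\{i_1,\ldots,i_{a-1}\}}$, and let $i_a$ be the index of such a coordinate.
\end{proof}

\begin{prop}
There is a nonzero $h\in\Z_p[[\Theta]]$ such that, for all admissible $\chi$ of order $p^n\geq p^{n_0}$ with $\chi(h)\neq0$,
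\[
\rank_\OO H^1(G_T(F_n),T_\chi)=rN+O(1).
\]
\label{pr:h1}
\end{prop}

\begin{proof}
By Proposition \ref{pr:ranks}, $H^2(G_T(F),\Lambda)$ is a quotient of a finite sum of modules $\Lambda/f\Lambda$ with $f\neq0$. Since $G_T(F)$ has $p$-cohomological dimension at most $2$, the group $H^2(G_T(F),R_\chi)$ is a quotient of the corresponding sum of modules $R_\chi/fR_\chi$. Apply Proposition \ref{pr:spec} to each $f\Lambda\subset\Lambda$, and let $h$ be the product of the resulting elements. If $\chi(h)\neq0$, the saturation of $fR_\chi$ has image of codimension at most $c$ in $R_\chi/\varpi$. So $R_\chi/fR_\chi$ has $\OO$-rank at most $c$.

Thus $H^2(G_T(F_n),T_\chi)$ has bounded rank. The field $F_n$ is totally complex with $rN$ infinite places, and the claim follows from Tate's Euler characteristic formula.
\end{proof}

The condition $\chi(h)\neq0$ excludes few characters.

\begin{lem}
A nonzero $h\in\Z_p[[\Theta]]$ vanishes at only $O_h(p^n)$ characters of $\Theta/p^n\Theta$.
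\label{le:zeros}
\end{lem}

\begin{proof}
We may assume that $p\nmid h$. The number in question is the $\Z_p$-rank of $\Z_p[\Theta/p^n\Theta]/(h)$, so it is at most the dimension of $\F_p[[u_1,u_2]]/(h,u_1^{p^n},u_2^{p^n})$. The ring $\F_p[[u_1,u_2]]/(h)$ has Krull dimension at most one, and $(u_1^{p^n},u_2^{p^n})\supset(u_1,u_2)^{2p^n}$. The bound follows.
\end{proof}

\section{Local conditions at $p$}

Let $\chi$ be admissible of order $p^n$, with $n\geq n_0$. Let $v\mid p$, and put $k=F_{n,v}$. The kernel of $\varpi$ on $A_\chi$ is isomorphic over $k$ to $\Z/p\Z$. So is the kernel of the dual isogeny, since $\mu_p\subset k$. The images of the two Kummer maps are therefore subspaces of $H^1(k,\F_p)=\Hom(k^\times,\F_p)$, a group on which $G$ acts.

\begin{prop}
There is a constant $C_1$, depending only on $K$ and $p$, such that both of these subspaces are killed by $y^j$ whenever $j\geq\theta N+C_1n$.
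\label{pr:local}
\end{prop}

\begin{proof}
Put $k_0=\Q_p(\mu_{p^n})$. The ramification index $e'$ of $k/k_0$ does not depend on $n$. Set
\[
E=e'p^n=\frac{p}{p-1}\,e(k/\Q_p).
\]
We write $U^i$ for the $i$-th group of principal units, $\mathfrak d$ for the different, and $v_k$ for the valuation normalized on $k$. We use the theory of ramification groups as in \cite[Chapters IV, VI, XV]{serre}. The first step is to bound the ramification needed for good reduction.

\begin{lem}
The variety $A_\chi$ has good reduction over a totally ramified cyclic extension $L_0/k_0$ whose conductor exponent is at most $2p^{n-1}$, and which satisfies
\[
v_{k_0}(\mathfrak d_{L_0/k_0})\leq\frac{2p^n}{p+1}+1 .
\]
\label{le:good}
\end{lem}

\begin{proof}
The Hecke character of $A_\chi$ over $\Q(\mu_{p^n})$ is given by Jacobi sums \cite{weil}. Let $\epsilon$ be its restriction to the units of $k_0$; this character has order dividing $2p^n$. By \cite[\S\S6--7]{st}, $A_\chi$ has good reduction over any totally ramified cyclic extension $L_0$ whose group of unit norms is $\ker\epsilon$. We now use the theorem that the conductor of this Jacobi sum character divides $(1-\zeta_p)^2$, where $\zeta_p$ has order $p$. See \cite{rohr}, and \cite{cm} for the exact conductor. In other words, $\epsilon$ is trivial on $U^{2p^{n-1}}$.

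In $k_0$ we have $(U^m)^p\subset U^{pm}$ for $m\leq p^{n-1}$. So if $p^i\mid a$ and $i\leq n-1$, the character $\epsilon^a$ has conductor exponent at most $2p^{n-1-i}$. If $p^n\mid a$, it is tame. By the conductor-discriminant formula, $v_{k_0}(\mathfrak d_{L_0/k_0})$ is the average of these exponents over $a$ modulo $2p^n$. This average is at most
\[
1+\sum_{i\geq0}\Bigl(1-\frac1p\Bigr)p^{-i}\cdot2p^{n-1-i}=1+\frac{2p^n}{p+1}. \qedhere
\]
\end{proof}

\begin{lem}
Any character $\eta$ in the image of either Kummer map is trivial on $U^w\subset k^\times$ for $w\geq\theta E+e'$.
\label{le:cond}
\end{lem}

\begin{proof}
We treat $\varpi$; the argument for its dual is identical. Put $L=kL_0$ and $e=e(L/k)$, and let $\mathcal A$ be the abelian scheme over $\OO_L$ extending $A_\chi$. The endomorphism $\varpi^{\varphi(p^n)}$ is $p$ times an automorphism, and the Lie algebra of $\mathcal A$ has rank $\varphi(p^n)/2$. So the determinant $\delta$ of $\varpi$ on the Lie algebra satisfies $v_L(\delta)=\frac12v_L(p)$.

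Let $\eta$ be the Kummer class of $P\in A_\chi(k)\subset\mathcal A(\OO_L)$. The fibre $\varpi^{-1}(P)$ is a finite flat complete intersection of rank $p$ over $\OO_L$. Its different is generated by the Jacobian determinant $\delta$, so its discriminant is generated by $\delta^p$. If $\eta|_L$ is nontrivial, this fibre is the spectrum of an order in the cyclic extension cut out by $\eta|_L$. In all cases, then, the conductor exponent $f$ of $\eta|_L$ satisfies $(p-1)f\leq p\,v_L(\delta)$. That is,
\begin{equation}
f\leq eE/2 .
\label{eq:flat}
\end{equation}

It remains to descend from $L$ to $k$. Write $G_k^w$ for the upper ramification filtration of the absolute Galois group of $k$, and let $w\geq\theta E+e'$. We have $G_k^w\subset G_{k_0}^{w/e'}$ and $w/e'\geq2p^{n-1}$, so $G_k^w$ fixes $L$. Hence $G_k^w=G_L^{\psi(w)}$, where $\psi$ is the Herbrand function of $L/k$. This function is convex, and so lies above the line with which it eventually agrees:
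\[
\psi(w)\geq e\bigl(w+1-v_k(\mathfrak d_{L/k})\bigr)-1 .
\]
The different of $L/k$ divides that of $L_0/k_0$. Lemma \ref{le:good} therefore gives $v_k(\mathfrak d_{L/k})\leq 2E/(p+1)+e'$, whence $\psi(w)\geq eE/2$. By \eqref{eq:flat}, $\eta$ is trivial on $G_k^w$, and so on $U^w$.
\end{proof}

We now compare the unit filtration with the action of $y$. The extension $F_{\infty,v}/F_v$ is a totally ramified $\Z_p$-extension. Its upper ramification breaks $b_0<b_1<\cdots$ satisfy $b_i-b_{i-1}=e(F_v/\Q_p)$ for all large $i$ \cite[\S3.1]{tate}. The lower breaks $l_i$ satisfy $l_i-l_{i-1}=p^i(b_i-b_{i-1})$. It follows that
\[
l_i=\frac{p^{i+1}}{p-1}\,e(F_v/\Q_p)+O(1)=p^i\frac EN+O(1).
\]
For $p^i<N$, the element $\gamma^{p^i}$ lies in the $l_i$-th lower ramification group of $k/F_v$. So $\gamma^{p^i}-1$ carries $U^m$ into $U^{m+l_i}$.

Let $j<N$ have base $p$ expansion $\sum a_ip^i$; note that $\sum a_i\leq(p-1)n$. On $k^\times/k^{\times p}$ we have $y^j=\prod_i(\gamma^{p^i}-1)^{a_i}$, and $y$ maps this group into the image of $U^1$. So $y^{j+1}$ maps it into the image of $U^w$, where
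\[
w=1+\sum a_il_i=j\frac EN+O(n).
\]
The same holds with $\gamma^{-1}$ in place of $\gamma$. The ratio $E/N$ does not depend on $n$, so Lemma \ref{le:cond} shows that $y^{j+1}\eta=0$ as soon as $j$ exceeds $\theta N$ by a suitable multiple of $n$. For $j\geq N$ there is nothing to prove, since $y^N$ acts as zero.
\end{proof}

\section{Ranks in the tower of Fermat curves}

In this section we prove the two theorems stated in the introduction.

\begin{thm}
For every odd prime $p$ and every number field $K$, there is a constant $C$ such that for all $n$
\[
s(J_n/K)\leq\theta\,[K:\Q]\dim J_n+Cnp^n .
\]
\label{th:main}
\end{thm}

We begin with the individual factors. For admissible $\chi$ of order $p^n$, let $H^1_f(F_{n,v},T_\chi)$ be the image of the $p$-adic completion of $A_\chi(F_{n,v})$ under the Kummer map. The quotient $H^1/H^1_f$ is the Tate module of $H^1(F_{n,v},A_\chi)$, and so is torsion-free. Let $S_\chi$ be the kernel of
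\begin{equation}
H^1(G_T(F_n),T_\chi)\ra\bigoplus_{v\mid p}H^1(F_{n,v},T_\chi)/H^1_f(F_{n,v},T_\chi).
\label{eq:loc}
\end{equation}
Then $s(A_\chi/K)$ is the dimension of the $\Gal(F_n/K)$-invariants in $S_\chi\otimes\Q_p$. This group acts faithfully on $\OO$ and semilinearly on $S_\chi$, so Galois descent gives
\begin{equation}
s(A_\chi/K)=\frac{\varphi(p^n)}{[F_n:K]}\rank_\OO S_\chi .
\label{eq:descent}
\end{equation}
The factor $\varphi(p^n)/[F_n:K]$ is at most $[K:\Q]$.

\begin{prop}
There is a nonzero $h\in\Z_p[[\Theta]]$ such that, for all admissible $\chi$ of order $p^n$ with $\chi(h)\neq0$,
\[
s(A_\chi/K)\leq\theta\,[K:\Q]\dim A_\chi+O(n).
\]
\label{pr:factor}
\end{prop}

\begin{proof}
We may assume that $n$ is large. For $v\mid p$, let $D_v$ be the maximal pro-$p$ quotient of the absolute Galois group of $F_v$. Local cocycles with values in $\Lambda$ or $R_\chi$ factor through $D_v$. This group is topologically finitely generated and surjects onto $G$. So we can choose generators $\gamma_v,g_{v,1},g_{v,2},\ldots$, finite in number, such that $\gamma_v$ maps to $\gamma$ and each $g_{v,i}$ maps to $1$. Evaluation on these generators gives embeddings
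\[
\bigoplus_{v\mid p}Z^1(D_v,\Lambda)\subset\Lambda^m,\qquad\bigoplus_{v\mid p}Z^1(D_v,R_\chi)\subset R_\chi^m .
\]
The second has saturated image, because a cocycle whose values on generators are divisible by $p$ has all its values divisible by $p$.

Let $\nu$ be the number of primes of $F$ above $p$. Let $\LL\subset\Lambda^m$ consist of the tuples of cocycles whose classes come from $H^1(G_T(F),\Lambda)$. The coboundaries at each $v$ form a module of rank one. So $\LL$ has rank $r+\nu$, by Proposition \ref{pr:ranks}. Apply Proposition \ref{pr:spec} to $\LL$, obtaining $c$ and $h$, and multiply $h$ by the element in Proposition \ref{pr:h1}. Suppose $\chi(h)\neq0$.

Each element of $\LL_\chi$ is a tuple of cocycles, some $p$-power multiple of which represents the localization of a global class. Let $\KK\subset\LL_\chi$ be the $\OO$-submodule of tuples whose classes lie in $\bigoplus_vH^1_f$, under the identification \eqref{eq:shapiro}. Then $\LL_\chi/\KK$ is a free $\OO$-module, and its rank is at most the rank of the map \eqref{eq:loc}.

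Put $j=\min(N,\lceil\theta N+C_1n\rceil)$ and $t=N-j$. Let
\[
\lambda:\LL_\chi\ra\bigl(\F_p[y]/(y^t)\bigr)^{m-\nu}
\]
be the map which reduces modulo $(\varpi,y^t)$ and keeps only the values at the $g_{v,i}$.

We claim that $\lambda(\KK)=0$. Let $\bar z\in Z^1(D_v,\F_p[y]/(y^N))$ be the reduction of a component of an element of $\KK$. Under Shapiro's isomorphism, its class is a Kummer class for $\varpi$ in $H^1(F_{n,v},\F_p)$, and right multiplication by $y$ corresponds to the action of $y$ up to a unit. By Proposition \ref{pr:local}, $\bar zy^j$ is a coboundary. It therefore vanishes at each $g_{v,i}$, since these elements act trivially on $\F_p[y]/(y^N)$. Hence $\bar z(g_{v,i})$ is divisible by $y^t$, as claimed.

On the other hand, at least $r$ of the $r+\nu$ indices $i_a$ in Proposition \ref{pr:spec} belong to generators $g_{v,i}$. For these $a$, and for $0\leq b<t-c$, the vectors $z_ay^b$ give linearly independent elements of the image of $\lambda$. Indeed, given a relation, take the least $a$ that occurs in it and look at the coordinate $i_a$. Since $\lambda$ factors through $(\LL_\chi/\KK)/\varpi$, we conclude that
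\[
\rank_\OO(\LL_\chi/\KK)\geq r(t-c)\geq(1-\theta)rN-O(n).
\]
Together with Proposition \ref{pr:h1}, this gives $\rank_\OO S_\chi\leq\theta rN+O(n)$. Now $rN=\frac12[F_n:\Q]$ and $\varphi(p^n)=2\dim A_\chi$, so the proposition follows from \eqref{eq:descent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
There are $O(p^m)$ conjugacy classes of admissible characters of order $p^m$, each of size $\varphi(p^m)$. Proposition \ref{pr:factor} applies to all the classes on which $h$ does not vanish. By Lemma \ref{le:zeros}, it misses a bounded number of classes for each $m$. For these we use Ellenberg's unipotence argument \cite[\S2]{elle}. When $m\geq n_0$, the module $\F_p[\Gal(F_m/F)]$ is an iterated extension of trivial modules, so
\[
\rank_\OO S_\chi\leq\dim H^1(G_T(F_m),\F_p)\leq[F_m:F]\dim H^1(G_T(F),\F_p).
\]
By \eqref{eq:descent}, each exceptional factor has $s(A_\chi/K)=O(p^m)$. Summing over all factors of $J_n$, we find
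\[
s(J_n/K)\leq\theta\,[K:\Q]\dim J_n+\sum_{m\leq n}O(mp^m),
\]
and the last sum is $O(np^n)$.
\end{proof}

Finally, we apply Proposition \ref{pr:local} to the dual isogeny to bound Selmer groups from below.

\begin{thm}
There is a constant $C$ such that, for every admissible $\chi$ of order $p^n$,
\[
\dim_{\F_p}\Sel_\varpi(A_\chi/F_n)\geq\tfrac12(1-\theta)[F_n:\Q]-Cn .
\]
\label{th:lower}
\end{thm}

\begin{proof}
We may assume $n\geq n_0$. Take $j=\min(N,\lceil\theta N+C_1n\rceil)$ as before. Since $A_\chi$ has good reduction away from $p$, the Selmer group consists of the classes in $H^1(G_T(F_n),\F_p)$ that lie in the image of the Kummer map at every $v\mid p$. By local duality, this image is the annihilator of the Kummer image for the dual isogeny. The latter is killed by $y^j$, and the pairing is $G$-invariant. So the Kummer image for $\varpi$ contains $y^jH^1(F_{n,v},\F_p)$, and
\[
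\Sel_\varpi(A_\chi/F_n)\supset y^jH^1(G_T(F_n),\F_p).
\]

Let $\mathfrak X$ be the maximal abelian pro-$p$ quotient of $G_T(F_\infty)$. It is a finitely generated $\Omega$-module of rank $r$ \cite[\S11.3]{nsw}, so $\mathfrak X/p$ surjects onto $\F_p[[y]]^r$. Since $\Gal(F_\infty/F_n)$ has cohomological dimension one, restriction maps $H^1(G_T(F_n),\F_p)$ onto the dual of $\mathfrak X/(p,y^N)$. This dual contains a free $\F_p[y]/(y^N)$-module of rank $r$. Hence $y^jH^1(G_T(F_n),\F_p)$ has dimension at least $r(N-j)\geq(1-\theta)rN-O(n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bh} P.~N. Balister and S.~Howson, Note on Nakayama's lemma for compact $\Lambda$-modules, {\em Asian J. Math.} 1 (1997).

\bibitem{ck} J.~Coates and M.~Kim, Selmer varieties for curves with CM Jacobians, {\em Kyoto J. Math.} 50 (2010).

\bibitem{cole} R.~Coleman, Effective Chabauty, {\em Duke Math. J.} 52 (1985).

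\bibitem{cm} R.~Coleman and W.~McCallum, Stable reduction of Fermat curves and Jacobi sum Hecke characters, {\em J. Reine Angew. Math.} 385 (1988).

\bibitem{elle} J.~S. Ellenberg, Upper bounds for the growth of Mordell-Weil ranks in pro-$p$ towers of Jacobians, arXiv:1001.4266.

\bibitem{eh} J.~S. Ellenberg and D.~R. Hast, Rational points on solvable curves over $\Q$ via non-abelian Chabauty, {\em Int. Math. Res. Not.} (2022).

\bibitem{fadd} D.~K. Faddeev, Invariants of divisor classes for the curves $x^k(1-x)=y^l$ in an $l$-adic cyclotomic field, {\em Trudy Mat. Inst. Steklov.} 64 (1961).

\bibitem{fk} T.~Fukaya and K.~Kato, A formulation of conjectures on $p$-adic zeta functions in noncommutative Iwasawa theory, {\em Proc. St. Petersburg Math. Soc.} XII, Amer. Math. Soc., 2006.

\bibitem{ihar} Y.~Ihara, Profinite braid groups, Galois representations and complex multiplications, {\em Ann. of Math.} 123 (1986).

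\bibitem{mcc88} W.~McCallum, On the Shafarevich-Tate group of the Jacobian of a quotient of the Fermat curve, {\em Invent. Math.} 93 (1988).

\bibitem{mcc94} W.~McCallum, On the method of Coleman and Chabauty, {\em Math. Ann.} 299 (1994).

\bibitem{nsw} J.~Neukirch, A.~Schmidt and K.~Wingberg, {\em Cohomology of Number Fields}, 2nd ed., Springer, 2008.

\bibitem{rohr} D.~Rohrlich, Jacobi sums and explicit reciprocity laws, {\em Compositio Math.} 60 (1986).

\bibitem{serre} J.-P. Serre, {\em Local Fields}, Springer, 1979.

\bibitem{st} J.-P. Serre and J.~Tate, Good reduction of abelian varieties, {\em Ann. of Math.} 88 (1968).

\bibitem{tate} J.~Tate, $p$-divisible groups, in {\em Proceedings of a Conference on Local Fields (Driebergen, 1966)}, Springer, 1967.

\bibitem{weil} A.~Weil, Jacobi sums as ``Gr\"ossencharaktere'', {\em Trans. Amer. Math. Soc.} 73 (1952).

\bibitem{zeha} S.~Zehavi, The Chabauty--Kim dimension inequality via noncommutative Iwasawa theory, arXiv:2611.18218.

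\end{thebibliography}

\end{document}
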